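\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RCD}{RCD}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Stable Rigidity of Doubling Spaces with respect to Wasserstein Spaces}
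\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $1<p<\infty$, a doubling geodesic space can be recovered from its $p$-Wasserstein space in a Lipschitz stable way. Every quasi-isometry between two such Wasserstein spaces whose multiplicative constant is close to $1$ preserves Dirac measures, up to an error linear in its additive constant. All constants depend only on $p$ and the doubling constant. It follows that $X\mapsto\PP_p(X)$ is bi-Lipschitz for the Gromov--Hausdorff distance on every uniformly doubling class of geodesic spaces, and that bi-Lipschitz homeomorphisms of small distortion preserve Dirac measures exactly. The proof rests on a rigidity theorem for ultralimits of Wasserstein spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Dirac measures form an isometric copy $\Delta(X)$ of a metric space $X$ inside its Wasserstein space $(\PP_p(X),\W_p)$. Kloeckner \cite{Klo10} began the study of whether isometries of $\PP_p(X)$ preserve this copy, and whether they come from isometries of $X$. Many classes of spaces were subsequently treated, for example in \cite{BK16,GTV20,GTV22,San22,Len26a}. Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS24} proved rigidity for rays and for certain half-cylinders and suspensions, and showed that a Hilbert factor produces exotic isometries when $p=2$. Building on \cite{ACL26}, Lenze \cite{Len26b} has now settled the problem for geodesic Polish spaces and $1<p<\infty$. In particular, isometries preserve Dirac measures, so $\PP_p(X)$ determines $X$.

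These are theorems about exact isometries, and they leave a basic question open: \emph{if $\PP_p(X)$ and $\PP_p(Y)$ are only approximately isometric, how close are $X$ and $Y$?} We answer it, with the optimal rate, for doubling geodesic spaces. No curvature bound, regularity, boundedness or non-branching condition is needed.

A metric space is \emph{$N$-doubling} if every ball can be covered by $N$ balls of half the radius. A map $\Phi\colon Z\to Z'$ is a \emph{$(\lambda,\eps)$-quasi-isometry} if every point of $Z'$ lies within $\eps$ of some point of the image and
\[
\lambda^{-1}d(z,w)-\eps\le d(\Phi(z),\Phi(w))\le\lambda\, d(z,w)+\eps\qquad\text{for all } z,w\in Z.
\]

\begin{thm}\label{t:main}
For every $1<p<\infty$ and $N\in\NN$ there are constants $\lambda_0>1$ and $L\ge1$ with the following property. Let $X$ and $Y$ be complete $N$-doubling geodesic spaces, and let $\Phi\colon\PP_p(X)\to\PP_p(Y)$ be a $(\lambda,\eps)$-quasi-isometry with $1\le\lambda\le\lambda_0$ and $\eps\ge0$. Then there is a $(\lambda,L\eps)$-quasi-isometry $f\colon X\to Y$ such that
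\[
\W_p(\Phi(\delta_x),\delta_{f(x)})\le L\eps\qquad\text{for all } x\in X.
\]
\end{thm}

The error depends neither on $\lambda$ nor on the diameters, and $\eps$ need not be small. The case $\lambda=1$ gives a two-sided estimate for the Gromov--Hausdorff distance, which we allow to be infinite.

\begin{cor}\label{c:GH}
For $p$, $X$, $Y$ and $L$ as in theorem~\ref{t:main},
\[
\dGH(\PP_p(X),\PP_p(Y))\le\dGH(X,Y)\le3L\,\dGH(\PP_p(X),\PP_p(Y)).
\]
In particular, $\PP_p(X)$ and $\PP_p(Y)$ are at finite distance if and only if $X$ and $Y$ are.
\end{cor}

The first inequality is known (see \cite[Section 3.2]{MW21}), and it shows that the linear rate in the second is optimal. The closest earlier result that we know of is \cite[Corollary 1.4]{ACL26}. It says that, for compact Alexandrov spaces with uniform bounds on curvature, dimension and diameter, equivariant Gromov--Hausdorff convergence of the Wasserstein spaces is equivalent to that of the bases. It gives no rate. The Bishop--Gromov inequality \cite{Stu06} turns corollary~\ref{c:GH} into the following statement.

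\begin{cor}\label{c:RCD}
Let $1<p<\infty$. The map $X\mapsto\PP_p(X)$ is bi-Lipschitz for $\dGH$ on the class of $\RCD(\kappa,n)$ spaces of diameter at most $D$, with a constant depending only on $p$, $\kappa$, $n<\infty$ and $D$. If $\kappa=0$, no bound on the diameter is needed.
\end{cor}

This includes Riemannian manifolds with a lower Ricci bound and Alexandrov spaces, with collapsing allowed. Corollary~\ref{c:GH} also applies to Carnot groups and to Cayley graphs of groups of polynomial growth. The case $\eps=0$ of theorem~\ref{t:main} gives exact rigidity for maps that are not isometries.

\begin{cor}\label{c:Lip}
Let $p$, $X$, $Y$ and $\lambda_0$ be as in theorem~\ref{t:main}, and let $\lambda\le\lambda_0$. Every $\lambda$-bi-Lipschitz homeomorphism $\PP_p(X)\to\PP_p(Y)$ maps $\Delta(X)$ onto $\Delta(Y)$. Hence $\PP_p(X)$ and $\PP_p(Y)$ are $\lambda$-bi-Lipschitz equivalent if and only if $X$ and $Y$ are.
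\end{cor}

All of these results follow from a gap theorem: at the scale of its own spread, no measure looks like a Dirac measure. An \emph{$(R,\eta)$-approximation} between pointed spaces $(Z,z)$ and $(Z',z')$ is a relation that contains $(z,z')$, distorts distances by at most $\eta$, and involves every point of the two balls of radius $R$ about the base points.

\begin{thm}\label{t:gap}
For every $1<p<\infty$ and $N\in\NN$ there is $\theta\in(0,1)$ with the following property. Let $X$ and $Y$ be complete $N$-doubling geodesic spaces, let $x\in X$, and let $\mu\in\PP_p(Y)$ satisfy $s=\dist(\mu,\Delta(Y))>0$. Then there is no $(s/\theta,\theta s)$-approximation between $(\PP_p(X),\delta_x)$ and $(\PP_p(Y),\mu)$.
\end{thm}

Theorem~\ref{t:main} fails for $p=1$, because of the flip of $\PP_1([0,1])$ \cite{GTV20}. It fails without geodesics, because of the same flip over a snowflaked interval \cite{GTV22}. We do not know whether the doubling condition or the bound $\lambda\le\lambda_0$ can be removed, and our constants are not effective. The theorem controls $\Phi$ on Dirac measures only. No comparable bound holds on all measures, as the exotic isometries of $\PP_2(\RR^n)$ show.

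Theorem~\ref{t:gap} does not follow from exact rigidity by compactness, since a limit of rescaled Wasserstein spaces is in general not a Wasserstein space. A vanishing amount of mass can escape to infinity at a cost that does not vanish. We show that the limit is a product of a Wasserstein space and a cone of escaping mass, which we call the \emph{halo} (section~\ref{s:limits}). Isometries need not respect this splitting, and the main task is to prove that they preserve Dirac measures nonetheless. For this we characterise Dirac measures in a way that is compatible with products (section~\ref{s:neutral}), and then show that the halo cannot contain a scale-invariant family of them (section~\ref{s:gap}).

The sets $\calJ$ and lemmas~\ref{l:rigid} and~\ref{l:notaffine} below are due to Lenze \cite[Section 2]{Len26b}, and we include their proofs. His characterisation of Dirac measures is not adapted to products, so we use these tools differently. Comparing two product decompositions is an idea from \cite{FL08}, which was brought to Wasserstein spaces in \cite{Len26a,ACL26}.

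\section{Preliminaries}

\subsection{Wasserstein spaces}
Fix $1<p<\infty$. In every metric space, Wasserstein spaces included, we write $d$ for the distance and $c=d^p$. A \emph{similarity} is a bijection that multiplies all distances by a positive constant. An \emph{interval} is a space isometric to a closed interval of $\RR$, possibly unbounded. Complete doubling spaces are proper.

We use the following standard facts \cite{Vil09}, along with Kantorovich duality, cyclical monotonicity and the gluing lemma. If $X$ is proper and geodesic, then $\PP_p(X)$ is complete and geodesic, and finitely supported measures are dense in it. The measures supported in a fixed compact set form a compact set. If $X$ is an interval, then quantile functions identify $\PP_p(X)$ isometrically with the convex set of non-decreasing $X$-valued functions in $L^p(0,1)$. Finally, averaging optimal plans gives
\begin{equation}\label{e:convex}
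2c\big(\tfrac12(\mu+\nu),\tau\big)\le c(\mu,\tau)+c(\nu,\tau),
\end{equation}
with equality when $\tau$ is a Dirac measure.

\subsection{Intermediate points, products and faces}
For $0<t<1$, let
\[
M^t(\alpha,\beta)=\{z: d(\alpha,z)=t\,d(\alpha,\beta),\ d(z,\beta)=(1-t)\,d(\alpha,\beta)\}.
\]
The elements of $M^{1/2}(\alpha,\beta)$ are the \emph{midpoints} of $\alpha$ and $\beta$. Products always carry the $\ell^p$-metric, so that $c$ is the sum of the costs in the factors. The equality case of Minkowski's inequality gives
\begin{equation}\label{e:Mprod}
M^t\big((\alpha_1,\alpha_2),(\beta_1,\beta_2)\big)=M^t(\alpha_1,\beta_1)\times M^t(\alpha_2,\beta_2).
\end{equation}
For the same reason, if $\eta\in M^t(\alpha,\beta)$ in $\PP_p(X)$ and $(\xi_0,\xi,\xi_1)$ is obtained by gluing optimal plans from $\alpha$ to $\eta$ and from $\eta$ to $\beta$, then
\begin{equation}\label{e:Mwass}
\xi\in M^t(\xi_0,\xi_1)\quad\text{almost surely.}
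\end{equation}
If $\eta=\delta_x$, then $\xi_0$ and $\xi_1$ may be taken independent. It follows that $\alpha$ is then supported on a sphere centred at $x$.

\begin{definition}
A non-empty subset $E$ of a metric space is a \emph{face} if any two points of $E$ have a midpoint in $E$, and any two points of the space that have a midpoint in $E$ belong to $E$.
\end{definition}

\begin{lemma}\label{l:face}
The faces of $Z_1\times Z_2$ are exactly the products of a face of $Z_1$ and a face of $Z_2$.
\end{lemma}

\begin{proof}
Let $E$ be a face, and let $(a,b),(a',b')\in E$. They have a midpoint in $E$. By \eqref{e:Mprod}, it is also a midpoint of $(a,b')$ and $(a',b)$, so these points belong to $E$. Thus $E$ is a product set. By \eqref{e:Mprod} again, a product set is a face if and only if both factors are.
\end{proof}

\section{Limits of Wasserstein spaces}\label{s:limits}

Fix a non-principal ultrafilter $\omega$ on $\NN$. All limits in $n$ are taken along $\omega$, and terms of a sequence need only be defined for $\omega$-almost all $n$. See \cite[Chapter I.5]{BH99} for ultralimits.

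Let $(X_n,x_n)$ be pointed complete $N$-doubling geodesic spaces. Their ultralimit $X$ is complete, doubling and geodesic. We want to describe
\[
K=\lim\,(\PP_p(X_n),\delta_{x_n}).
\]
Write $r=d(x_n,\cdot)$. A bounded sequence $h_n\in\PP_p(X_n)$ is \emph{thin} if $h_n(\{x_n\})\to1$. The \emph{halo} $H\subset K$ is the set of classes of thin sequences. Put $0=[\delta_{x_n}]$ and $|h|=d(0,h)$.

A class $[h_n]$ lies in $H$ if and only if $\int\min(r,1)\,dh_n\to0$. Indeed, if this holds and $R_n\to\infty$ slowly enough, then moving the mass in $\{r\le R_n\}$ to $x_n$ costs $o(1)$ and produces a thin sequence. In particular, $H$ is closed.

For $h,k\in H$ with thin representatives and $t>0$, define
\[
th=[\delta_{x_n}+t(h_n-\delta_{x_n})],\qquad h+k=[h_n+k_n-\delta_{x_n}].
\]
Thus $th$ multiplies the escaping mass by $t$ without moving it. The point $x_n$ acts as a reservoir, like the boundary in \cite{FG10}.

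\begin{lemma}\label{l:halo}
These operations are well defined, and the following assertions hold.
\begin{enumerate}
\item $c(th,tk)=t\,c(h,k)$ and $|h+k|^p=|h|^p+|k|^p$.
\item $c(h+k,h'+k')\le c(h,h')+c(k,k')$.
\item $c(h,th)\le|1-t|\,|h|^p$ and $2c(h,k)\le c(0,k)+c(2h,k)$.
\item $\{0\}$ is a face of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Plans between thin sequences give mass $1-o(1)$ to $(x_n,x_n)$, so the two defining formulas can be applied to plans. This gives (2) and $c(th,tk)\le t\,c(h,k)$, and hence that the operations are well defined. Applying the last inequality with $1/t$ gives equality. The second identity in (1) holds because $|h|^p=\lim\int r^p\,dh_n$.

For (3), write the larger of $h$ and $th$ as the smaller plus $|1-t|h$ and use (2). Also
\[
c(h,k)=c\big(0+h,\tfrac12k+\tfrac12k\big)\le c\big(0,\tfrac12k\big)+c\big(h,\tfrac12k\big)=\tfrac12c(0,k)+\tfrac12c(2h,k).
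\]
Finally, if $0$ is a midpoint of $h$ and $k$, then $2^p|h|^p=c(h+0,0+k)\le|h|^p+|k|^p=2|h|^p$. Hence $h=k=0$.
\end{proof}

The next result is a splitting in the spirit of the Brezis--Lieb lemma \cite{BL83}.

\begin{proposition}\label{p:split}
There is a surjective isometry $\PP_p(X)\times H\to K$ that sends $(\delta_z,0)$ to $[\delta_{z_n}]$ for every $z=[z_n]\in X$.
\end{proposition}

\begin{proof}
For a finitely supported measure $\mu=\sum_im_i\delta_{z_i}$ on $X$, choose representatives $z_i=[z_{i,n}]$ and put $\mu_n=\sum_im_i\delta_{z_{i,n}}$. For two such measures we have $c(\mu_n,\mu_n')\to c(\mu,\mu')$, since the coefficients of the corresponding finite linear programmes converge.

Let $(h_n)$ be thin, and let $\xi\sim\mu_n$ and $\zeta\sim h_n$ be independent. Put $\xi\star\zeta=\xi$ if $\zeta=x_n$, and $\xi\star\zeta=\zeta$ otherwise. Let $\mu\star h\in K$ be the class of the laws of $\xi\star\zeta$. We claim that, uniformly over all couplings of two such pairs $(\xi,\zeta)$ and $(\xi',\zeta')$,
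\begin{equation}\label{e:BL}
\EE\,c(\xi\star\zeta,\xi'\star\zeta')=\EE\,c(\xi,\xi')+\EE\,c(\zeta,\zeta')+o(1).
\end{equation}
On the event $\zeta=\zeta'=x_n$, the integrands on the two sides agree. Its complement has probability $o(1)$. There $d(\xi,\xi')$ is bounded, and $d(\xi\star\zeta,\xi'\star\zeta')$ differs from $d(\zeta,\zeta')$ by a bounded amount. Minkowski's inequality now gives \eqref{e:BL}.

Every coupling of $\xi\star\zeta$ and $\xi'\star\zeta'$ lifts to a coupling of the pairs. Conversely, we may couple $\xi,\xi'$ and $\zeta,\zeta'$ optimally and independently. Therefore $c(\mu\star h,\mu'\star h')=c(\mu,\mu')+c(h,h')$, and $\star$ extends to an isometric embedding of the complete space $\PP_p(X)\times H$.

It remains to show that the image is dense. Let $[\nu_n]\in K$ and $\eta>0$. The function $R\mapsto\lim\int_{r\le R}r^p\,d\nu_n$ is bounded and non-decreasing. Hence there are $R$ and a slowly growing sequence $R_n\to\infty$ with $\lim\int_{R<r\le R_n}r^p\,d\nu_n\le\eta^p$. Move the mass in $\{R<r\le R_n\}$ to $x_n$. Move the mass in $\{r\le R\}$ to an $\eta$-net of that ball, whose cardinality is bounded by the doubling condition. The resulting class lies within $2\eta$ of $[\nu_n]$. It equals $\mu\star h$, where $\mu$ is the limit of the measures on the nets and $h_n$ is obtained from $\nu_n$ by moving all mass in $\{r\le R_n\}$ to $x_n$.
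\end{proof}

\begin{remark}
This splitting is not determined by the metric of $K$. Kloeckner's flow on $\PP_2(\RR)$ \cite{Klo10} fixes the Dirac measures. As time tends to infinity, it carries $\frac12(\delta_{-1}+\delta_1)$ to measures of variance $1$ that converge weakly to $\delta_0$. In the limit we obtain an isometry of $K$ that moves a non-Dirac point of $\PP_2(\RR)\times\{0\}$ into the halo.
\end{remark}

\section{Dirac measures and product decompositions}\label{s:neutral}

Throughout this section, $X$ is a proper geodesic space with more than one point.

\subsection{Neutral points}
Following \cite{Len26b}, for two points of a metric space $Z$ put
\[
\calJ(\sigma_0,\sigma_1)=\{\eta\in Z: 2c(\eta,\tau)\le c(\sigma_0,\tau)+c(\sigma_1,\tau)\text{ for all }\tau\in Z\}.
\]
Taking $\tau=\alpha$ and $\tau=\beta$ and using the triangle inequality, we see that
\begin{equation}\label{e:JM}
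\sigma_0,\sigma_1\in M^t(\alpha,\beta)\quad\Longrightarrow\quad\calJ(\sigma_0,\sigma_1)\subset M^t(\alpha,\beta).
\end{equation}

\begin{definition}
A pair $(\sigma_0,\sigma_1)$ is \emph{rigid} if both points lie in some set $M^t(\alpha,\beta)$ and $\calJ(\sigma_0,\sigma_1)$ consists of a single point $\sigma$, the \emph{centre} of the pair. A point $z$ is \emph{neutral} if
\[
2c(\sigma,z)=c(\sigma_0,z)+c(\sigma_1,z)
\]
for every rigid pair. The set of neutral points is denoted by $\calN(Z)$.
\end{definition}

The set $\calN(Z)$ is closed and is preserved by similarities. By \eqref{e:convex}, the set $\calJ(\sigma_0,\sigma_1)$ in $\PP_p(X)$ contains $\frac12(\sigma_0+\sigma_1)$, and Dirac measures are neutral.

\begin{lemma}\label{l:Nprod}
If $\PP_p(X)=Z_1\times Z_2$, then $\calN(\PP_p(X))=\calN(Z_1)\times\calN(Z_2)$.
\end{lemma}

\begin{proof}
Let $\sigma_0,\sigma_1\in Z_1$ and $b\in Z_2$. Take $(\eta,b')\in\calJ((\sigma_0,b),(\sigma_1,b))$. Testing at the points $(\tau,b)$ shows that $\eta\in\calJ(\sigma_0,\sigma_1)$. Thus the sets $\calJ$ are non-empty in $Z_1$, and likewise in $Z_2$.

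If $(\sigma_0,\sigma_1)$ is rigid with centre $\sigma$, then \eqref{e:Mprod} and \eqref{e:JM} force $b'=b$. Hence $((\sigma_0,b),(\sigma_1,b))$ is rigid with centre $(\sigma,b)$. The same holds in the other factor, so both coordinates of a neutral point are neutral.

Conversely, consider a rigid pair in the product. Its set $\calJ$ contains the product of the non-empty sets $\calJ$ of its two coordinate pairs. By this and \eqref{e:Mprod}, both coordinate pairs are rigid, and their centres are the coordinates of the centre. Adding the two defining identities shows that a point with neutral coordinates is neutral.
\end{proof}

\subsection{Spaces that are not intervals}
A \emph{right triangle} in $X$ is a triple $(a,z,b)$ of distinct points with $c(a,z)+c(z,b)=c(a,b)$. Put $\ell=d(a,b)$, choose $t>0$ with $4t\ell<d(a,z)$, and let
\[
E_1=M^t(a,b),\qquad E_2=M^t(a,z),\qquad E_3=M^t(z,b),\qquad E_4=\{z\}.
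\]
These sets are compact, non-empty and pairwise disjoint. Choose $x_i\in E_i$ so that $x_1,x_2$ realise the distance between $E_1$ and $E_2$. We call $(x_1,\dots,x_4)$ a \emph{quadruple}. For a probability vector $m\in\RR^4$ put $\sigma_m=\sum_im_i\delta_{x_i}$, and let $e=(1,-1,-1,1)$.

\begin{lemma}[{\cite[Lemma 2.4 and Remark 2.5]{Len26b}}]\label{l:rigid}
If $\eps>0$ and $m\pm\eps e$ are probability vectors, then $(\sigma_{m-\eps e},\sigma_{m+\eps e})$ is a rigid pair with centre $\sigma_m$.
\end{lemma}

\begin{proof}
Let $\alpha=(m_1+m_2)\delta_a+(m_3+m_4)\delta_z$ and $\beta=(m_1+m_3)\delta_b+(m_2+m_4)\delta_z$. Since the triangle is right, all plans between $\alpha$ and $\beta$ have the same cost. Hence the measures $\sigma_\pm=\sigma_{m\pm\eps e}$ lie in $M^t(\alpha,\beta)$.

Let $\eta\in\calJ(\sigma_-,\sigma_+)$. By \eqref{e:JM} and \eqref{e:Mwass}, the measure $\eta$ is supported on $\bigcup_iE_i$ and $\eta(E_i)=m_i+se_i$ for some $s\in\RR$. The sets $E_1\cup E_2$ and $E_3\cup E_4$ have diameter at most $2t\ell$ and are more than $2t\ell$ apart. By cyclical monotonicity, optimal plans from $\eta$ to $\sigma_\pm$ move no mass between them. With $\kappa=c(x_1,x_2)+c(x_3,x_4)$, we obtain
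\[
\kappa\,|s\mp\eps|\le c(\eta,\sigma_\pm)\le\tfrac12c(\sigma_-,\sigma_+)\le\kappa\eps.
\]
Thus $s=0$ and equality holds throughout. An optimal plan from $\eta$ to $\sigma_-$ therefore moves mass $\eps$ out of $E_1$ and out of $E_4$, and moves nothing else. So the mass of $\eta$ in $E_2$ and $E_3$ sits at $x_2$ and $x_3$. Similarly, using $\sigma_+$, its mass in $E_1$ sits at $x_1$. Hence $\eta=\sigma_m$.
\end{proof}

For distinct $u,v\in X$, write $\psi_{uv}=c(u,\cdot)-c(v,\cdot)$.

\begin{lemma}[{cf.\ \cite[Lemma 2.6]{Len26b}}]\label{l:notaffine}
Let $\mu\in\PP_p(X)$ and $u,v\in\supp(\mu)$. If $\psi_{uv}$ takes at least three values on some quadruple, then $\mu$ is not neutral.
\end{lemma}

\begin{proof}
The minimum or the maximum of $\psi_{uv}$ on the quadruple is attained only once. After interchanging $u$ and $v$ if necessary, there is $j$ with $\kappa=\min_{i\ne j}\psi_{uv}(x_i)-\psi_{uv}(x_j)>0$.

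Let $V$ be a small ball about $v$. Transport $\mu|_V$ optimally to the three points $x_i$, $i\ne j$, with equal masses. By duality, there are numbers $w_i$, $i\neq j$, such that this plan sends each $y\in V$ to points $x_i$ minimising $c(y,x_i)-w_i$. Each of the three indices is a minimiser somewhere in $V$. After adding a constant to the $w_i$, we therefore have $w_i-c(v,x_i)\to0$ as $V$ shrinks. Put
\[
g(y)=\min_{i\ne j}\big(c(y,x_i)-w_i\big)-c(y,x_j).
\]
As $V$ shrinks, $g(u)-\sup_Vg\to\kappa$. Fix $V$ so that this difference is positive. Choose $w_j$ with $\sup_Vg<-w_j<g(u)$ and $\mu(\{g=-w_j\})=0$, and let $\phi=\min_i(c(\cdot,x_i)-w_i)$, the minimum now being over all four indices.

For every probability vector $m$ we have
\begin{equation}\label{e:dual}
c(\mu,\sigma_m)\ge\int\phi\,d\mu+\sum_iw_im_i.
\end{equation}
Equality holds exactly when some plan sends $\mu$-almost every point to minimisers in the definition of $\phi$, and in that case $m_j=\mu(\{g>-w_j\})$. Extending our plan on $V$ in this way gives equality for some $m$ whose entries are all positive. For small $\eps>0$, the inequality \eqref{e:dual} is strict at both $m\pm\eps e$, since their $j$th entries differ from $m_j$. Therefore $2c(\mu,\sigma_m)<c(\mu,\sigma_{m-\eps e})+c(\mu,\sigma_{m+\eps e})$, and we conclude by lemma~\ref{l:rigid}.
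\end{proof}

\begin{lemma}\label{l:exist}
If $X$ is not an interval and $u\ne v$, then $\psi=\psi_{uv}$ takes at least three values on some quadruple.
\end{lemma}

\begin{proof}
Let $\gamma\colon[-T,T]\to X$ be a unit speed geodesic from $u$ to $v$, which we identify with its image, and let $o=\gamma(0)$. The function $\psi$ is strictly increasing along $\gamma$.

\emph{Case 1: $o$ is a limit of points outside $\gamma$.} Choose $z\notin\gamma$ with $2(T+d(o,z))^p<(2T)^p$. The function
\[
s\mapsto c(\gamma(-s),z)+c(z,\gamma(s))-(2s)^p
\]
is positive at $0$ and negative at $T$. So there is a right triangle $(a,z,b)$ with $a,b\in\gamma$. Interchanging $a$ and $b$, we may assume that $\psi(a)\ne\psi(z)$. Interchanging $u$ and $v$, we may assume that $b$ lies between $a$ and $v$.

For any associated quadruple, $d(u,x_1)=d(u,a)+t\ell$ and $d(v,x_1)=d(v,a)-t\ell$, whereas $d(a,x_2)<t\ell$. Hence $\psi(x_2)<\psi(x_1)$. For small $t$, both values are close to $\psi(a)$, so they differ from $\psi(x_4)=\psi(z)$.

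\emph{Case 2: some ball about $o$ is contained in $\gamma$.} It suffices to find a right triangle $(o,z,b)$. Indeed, for small $t$ the points $o,x_1,x_2$ are then distinct points of $\gamma$, so $\psi$ takes three values on them. Whether or not $\psi(z)=\psi(o)$, it follows for small $t$ that $\psi(x_1)$, $\psi(x_2)$ and $\psi(z)$ are distinct.

Suppose that there is no such triangle. Then, for every $b\ne o$, the function
\[
\varphi_b=c(o,\cdot)+c(\cdot,b)-c(o,b)
\]
vanishes only at $o$ and $b$. Every non-constant geodesic from $o$ starts along one of the two halves of $\gamma$. Let $X_+$ and $X_-$ be the unions of the geodesics of the two kinds. These are closed sets that cover $X$.

Suppose that $b,b'\in X_+$ are distinct and equidistant from $o$. Along a geodesic of the first kind from $o$ to $b'$, the function $\varphi_b$ is negative at small positive times and positive at $b'$. It therefore vanishes at a point other than $o$ and $b$, a contradiction. Thus $X_+$ is a segment or a ray issuing from $o$, and so is $X_-$.

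Suppose next that $X_+\cap X_-\ne\{o\}$. Let $w$ be the point of $(X_+\cap X_-)\setminus\{o\}$ nearest to $o$, and put $D=d(o,w)$. Let $b\in X_+$ be at distance $D-\eta$ from $o$, where $\eta>0$ is small, so that $b\notin X_-$. Then $\varphi_b(w)=D^p+\eta^p-(D-\eta)^p>0$. At the point of $X_-$ at distance $D/2$ from $o$, we have
\[
\varphi_b\le(D/2)^p+(D/2+\eta)^p-(D-\eta)^p<0.
\]
So $\varphi_b$ vanishes somewhere on $X_-\setminus\{o\}$, again a contradiction. Hence every geodesic from $X_+$ to $X_-$ passes through $o$, and $X$ is an interval, contrary to our assumption.
\end{proof}

Lemmas~\ref{l:notaffine} and~\ref{l:exist} give the characterisation we need.

\begin{proposition}\label{p:neutral}
If $X$ is not an interval, then $\calN(\PP_p(X))=\Delta(X)$.
\end{proposition}

\subsection{Intervals}
In a convex subset of $L^p$, each set $M^t(\alpha,\beta)$ is a single point, so every point is neutral. Intervals therefore need a separate argument.

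\begin{lemma}\label{l:interval}
Let $X$ and $Y$ be intervals with more than one point.
\begin{enumerate}
\item Every similarity $\PP_p(X)\to\PP_p(Y)$ maps $\Delta(X)$ onto $\Delta(Y)$.
\item If $\PP_p(X)=Z_1\times Z_2$ and neither factor is a point, then $X=\RR$ and $\Delta(X)$ is a fibre, that is, a set $Z_1\times\{z_2\}$ or $\{z_1\}\times Z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with quantile functions, so that $\Delta(X)$ consists of the constants.

Assertion (1) is known \cite{Klo10,GTV20,CGKS24}; here is a short argument. Segments, half-lines and lines are distinguished by whether $\PP_p(X)$ is bounded and whether it contains a line. If $X$ is a segment, then $\Delta(X)$ is the geodesic joining the only pair of points at maximal distance. If $X=\RR$, then every face contains $0$, because $q$ is the midpoint of $0$ and $2q$. So $\Delta(X)$ is the only line that is a face. If $X=[0,\infty)$, then the faces that are rays are spanned by the indicator functions of $(m,1)$, $0\le m<1$. They form a half-open arc whose endpoint is $\Delta(X)$.

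We now prove (2). The set $\Delta(X)$ is a face, so it is a product by lemma~\ref{l:face}. An interval is not a non-trivial product, so we may assume that $\Delta(X)=D\times\{z_2\}$. Choose $z_2'\ne z_2$. For $s\in X$, let $q_s$ be obtained from $\delta_s$ by replacing its second coordinate with $z_2'$. The map $s\mapsto q_s$ is an isometric embedding, and $\|q_s-s\|_p$ is constant. By strict convexity of $L^p$, we have $q_s=s+v$ for a fixed non-decreasing function $v\ne0$. The product structure gives
\begin{equation}\label{e:pyth}
\|v+s\|_p^p=\|v\|_p^p+|s|^p\qquad\text{for all } s\in X-X.
\end{equation}
Differentiating at $s=0$ gives $\int|v|^{p-2}v=0$, so $v$ takes both signs. Since $s+v$ takes values in $X$ for all $s\in X$, we obtain $X=\RR$.

If $p\ne2$, then $|y+1|^p+|y-1|^p-2|y|^p-2$ has the same strict sign for all $y\ne0$ (Clarkson's inequality). So \eqref{e:pyth} with $s=\pm1$ forces $p=2$, and then $\int v=0$. For every $q\in Z_1\times\{z_2\}$ we have $\|q-v\|_2^2=\|q\|_2^2+\|v\|_2^2$, that is, $\int qv=0$. Two non-constant non-decreasing functions have positive covariance, so $q$ is constant. Thus $D=Z_1$.
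\end{proof}

\section{Proof of theorem~\ref{t:gap}: Rigidity of limit spaces}\label{s:gap}

Let $(X_n,x_n)$ and $(Y_n,y_n)$ be two sequences of pointed complete $N$-doubling geodesic spaces, with limits $X$ and $Y$ and halos $H$ and $H'$. Theorem~\ref{t:gap} will follow from the next result.

\begin{theorem}\label{t:limit}
Every surjective isometry $\PP_p(X)\times H\to\PP_p(Y)\times H'$ maps $\Delta(X)\times\{0\}$ onto $\Delta(Y)\times\{0\}$.
\end{theorem}

If $X$ is a point, then $\diam(X_n)\to0$ because the $X_n$ are geodesic, and both products are points. So we assume that neither $X$ nor $Y$ is a point. We use the isometry to regard the two products as splittings of a single space $K$. We write $[\mu,k]$ for coordinates in the first splitting and $(\nu,g)$ for coordinates in the second. Let
\[
A=\PP_p(X)\times\{0\},\qquad A'=\PP_p(Y)\times\{0\},\qquad B=A\cap A'.
\]
We identify $A$ with $\PP_p(X)$ and $A'$ with $\PP_p(Y)$. Both are closed faces of $K$, by lemmas~\ref{l:face} and~\ref{l:halo}(4).

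\subsection{Comparison of the two splittings}

\begin{proposition}\label{p:compare}
The set $B$ is non-empty. In the second splitting, $A=B\times F$ for a closed face $F\subset H'$ such that $0\in F$ and $tF=F$ for all $t>0$. Symmetrically, $A'=B\times F'$ in the first splitting, where $F'\subset H$ has the same properties.
\end{proposition}

\begin{proof}
By lemma~\ref{l:face}, $A=A_1\times F$ for closed faces $A_1\subset\PP_p(Y)$ and $F\subset H'$.

We first show that $0\in F$. Let $\rho=\inf_{g\in F}|g|^p=\dist(A,A')^p$. Given $\eta>0$, choose $z=(a,g)\in A$ with $|g|^p\le\rho+\eta$, and put $z_0=(a,0)$ and $z_2=(a,2g)$. By lemma~\ref{l:halo}(3),
\begin{equation}\label{e:mid}
2c(z,\tau)\le c(z_0,\tau)+c(z_2,\tau)\qquad\text{for all }\tau\in K.
\end{equation}
In the first splitting, write $z=[\mu,0]$, $z_0=[\mu_0,k_0]$ and $z_2=[\mu_2,k_2]$. Since $z_0\in A'$, we have $|k_0|^p\ge\rho$. Since $c(\mu,\mu_0)+|k_0|^p=|g|^p$, it follows that $c(\mu,\mu_0)\le\eta$.

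Now take $\tau=[\mu_2,k_0+k_2]$ in \eqref{e:mid}. By lemma~\ref{l:halo}(1) and (2),
\[
2\big(c(\mu,\mu_2)+|k_0|^p+|k_2|^p\big)\le c(\mu_0,\mu_2)+|k_2|^p+|k_0|^p.
\]
Consequently,
\[
\rho\le c(\mu_0,\mu_2)-2c(\mu,\mu_2)\le\sup_{u\ge0}\big((u+\eta^{1/p})^p-2u^p\big)=\eta\,\sup_{u\ge0}\big((u+1)^p-2u^p\big).
\]
The last supremum is finite and $\eta$ is arbitrary, so $\rho=0$. As $F$ is closed, $0\in F$. Hence $B=A_1\times\{0\}$, which we identify with $A_1$.

Next, let $t>1/2$. The map $g\mapsto tg$ is a similarity of $H'$, so $E=B\times tF$ is a face of $K$ containing $B$. By lemma~\ref{l:face}, $E$ is also a product set in the first splitting. Let $k$ be the $H$-coordinate of some point of $E$, and pick $b=[\mu,0]\in B$. Then $z=[\mu,k]\in E$. Write $z=(a,g)$, so that $(a,t^{-1}g)\in A$. We have
\[
|g|=\dist(z,A')\le d(z,b)=|k|
\]
and, by lemma~\ref{l:halo}(3),
\[
|k|^p=\dist(z,A)^p\le c(g,t^{-1}g)\le|1-t^{-1}|\,|g|^p.
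\]
Since $|1-t^{-1}|<1$, this forces $k=0$. Thus $E\subset A$, that is, $tF\subset F$. By iteration the inclusion holds for all $t>0$, and so it is an equality.
\end{proof}

\subsection{Dirac measures have no halo component}
The next lemma uses two different families of deformations. Moving escaping mass radially, at speeds that depend on the scale, shows that a Dirac measure of $X$ must put a definite part of its cost at a single scale. Trading mass for distance then shifts that scale, which contradicts the properness of $X$.

\begin{lemma}\label{l:nohalo}
Let $b\in B$, and let $G\subset F$ be non-empty, closed and geodesic, with $tG=G$ for all $t>0$. If $\{b\}\times G\subset\Delta(X)$, then $G=\{0\}$.
\end{lemma}

\begin{proof}
The set $G$ contains $0$, and it is proper because it is isometric to a closed subset of $X$. Suppose that $G\ne\{0\}$, and choose $g=[g_n]\in G$ with $|g|=1$. All representatives will be thin and finitely supported. Write $r=d(y_n,\cdot)$, and define measures $\nu_n$ on $\RR$ by
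\[
\int w\,d\nu_n=\int_{r>0}r^p\,w(\log r)\,dg_n.
\]
Their total masses tend to $1$.

We will use the following observation. Let $h,k\in H'$ with $k\in M^t(0,h)$, and let $(\zeta',\zeta)$ be an optimal coupling of $k_n$ and $h_n$. Then
\begin{equation}\label{e:radial}
\|r(\zeta')-t\,r(\zeta)\|_p\to0\qquad\text{and}\qquad\|d(\zeta',\zeta)-(1-t)\,r(\zeta)\|_p\to0.
\end{equation}
Indeed, $r(\zeta)\le r(\zeta')+d(\zeta',\zeta)$, and the $L^p$-norms of these three variables tend to $|h|$, $t|h|$ and $(1-t)|h|$. So \eqref{e:radial} follows from the uniform convexity of $L^p$.

\emph{Step 1: $\lim\sup_{s\in\RR}\nu_n([s,s+1])>0$, where the supremum is taken before the limit.} Let $g'\in G$ be a midpoint of $0$ and $g$. Let $(\zeta',\zeta)$ be an optimal coupling of $g_n'$ and $g_n$, and put $\rho=r(\zeta)$. Let $\gamma\colon[0,1]\to Y_n$ be the random path that follows a geodesic from $y_n$ to $\zeta'$ during $[0,\frac12]$ and a geodesic from $\zeta'$ to $\zeta$ during $[\frac12,1]$. By \eqref{e:radial} and the triangle inequality,
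\begin{equation}\label{e:path}
\sup_{0\le u\le1}\Big(\big|r(\gamma_u)-u\rho\big|+\big|d(\gamma_u,\zeta')-|u-\tfrac12|\rho\big|\Big)\to0\quad\text{in }L^p.
\end{equation}

For a sequence $w$ of $1$-Lipschitz functions $w_n\colon\RR\to[-1,1]$, let $k(w)\in H'$ be the class of the laws of $\gamma_u$, where $u=\frac12+\frac14w_n(\log\rho)$, and $u=\frac12$ if $\rho=0$. Put $\|w\|=\lim\|w_n\|_{L^p(\nu_n)}$. We claim that
\begin{equation}\label{e:kw}
d(k(w),g')\le\tfrac14\|w\|\qquad\text{and}\qquad d(k(w),k(w'))\ge\tfrac14\|w-w'\|.
\end{equation}
The first inequality is immediate from \eqref{e:path}. For the second, push both measures forward to $\RR$ by the $1$-Lipschitz function $r$ and use \eqref{e:path}. The functions $\rho\mapsto\rho\,(\frac12+\frac14w_n(\log\rho))$ are non-decreasing, so the coupling given by $\rho$ is monotone, hence optimal.

By \eqref{e:kw}, $g'$ is a midpoint of $k(w)$ and $k(-w)$. Since $A$ is a face, $(b,k(w))$ belongs to $A=\PP_p(X)$. By the remark after \eqref{e:Mwass}, this measure is supported on a sphere of radius at most $\frac14$ about the point of $X$ that corresponds to $(b,g')$. Hence the set of all $k(w)$ is totally bounded.

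Suppose that the assertion of Step 1 fails. Then the functions $\Xi_n(s)=\int_{s-1}^s\nu_n((-\infty,u])\,du$ have Lipschitz constants tending to $0$, and $(\Xi_n)_\#\nu_n$ converges to Lebesgue measure on $[0,1]$. For each $j\ge1$, the functions $w^j_n=\cos(2\pi j\,\Xi_n)$ are $1$-Lipschitz for $\omega$-almost all $n$. For $i\ne j$ we have
\[
\|w^i-w^j\|=\|\cos(2\pi i\,\cdot)-\cos(2\pi j\,\cdot)\|_{L^p(0,1)}\ge\tfrac12.
\]
By \eqref{e:kw}, this contradicts total boundedness.

\emph{Step 2: shifting the scale.} By Step 1, there are $s_n\in\RR$ with $\lim\nu_n([s_n,s_n+1])>0$. Let $\chi(s)=\max(0,1-\dist(s,[0,1]))$. For $i\in\mathbb{Z}$ and $h\in H'$, put
\[
\Theta_i(h)=\lim\int r^p\,\chi(\log r-s_n-3i)\,dh_n.
\]
The integrand, as a function of $r$, has derivative bounded by $(p+1)r^{p-1}$. By H\"older's inequality, the functions $\Theta_i$ are well defined and are Lipschitz on bounded sets, uniformly in $i$. Moreover, $\Theta_0(g)>0$. The translates $\chi(\cdot-3i)$ have disjoint interiors of supports, so $\sum_i\Theta_i(g)\le1$, and $\Theta_i(g)\to0$ as $i\to\infty$.

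For $j\ge1$, the point $e^{3jp}g\in G$ is at distance $e^{3j}$ from $0$. Let $g^j$ be the point at distance $1$ from $0$ on a geodesic in $G$ from $0$ to $e^{3jp}g$. In passing from $g$ to $g^j$, masses are multiplied by $e^{3jp}$ and, by \eqref{e:radial}, radii are multiplied by $e^{-3j}$. Therefore
\[
\Theta_i(g^j)=\Theta_{i+j}(g).
\]
Since $G$ is proper, there are $i<j$ with $j-i$ arbitrarily large and $d(g^i,g^j)$ arbitrarily small. But then
\[
\Theta_0(g)-\Theta_{j-i}(g)=\Theta_{-i}(g^i)-\Theta_{-i}(g^j)
\]
is arbitrarily small, which contradicts $\Theta_0(g)>0$.
\end{proof}

\subsection{Invariance of Dirac measures}

\begin{proof}[Proof of theorem~\ref{t:limit}]
We first locate $\Delta(X)$ in the product $A=B\times F$ of proposition~\ref{p:compare}.

Suppose that $X$ is not an interval. By proposition~\ref{p:neutral} and lemma~\ref{l:Nprod}, $\Delta(X)=\calN(B)\times\calN(F)$. The set $\calN(F)$ is closed. It is geodesic, being a factor of $X$, and it is invariant under the similarities $g\mapsto tg$ of $F$. By lemma~\ref{l:nohalo}, $\calN(F)=\{0\}$. Thus
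\begin{equation}\label{e:nonint}
\Delta(X)=\calN(B).
\end{equation}

Suppose now that $X$ is an interval. We claim that
\begin{equation}\label{e:int}
\text{either } A=B,\qquad\text{or } \Delta(X)=B \text{ and } B \text{ is a line.}
\end{equation}
If $F=\{0\}$, then the first alternative holds. If $B$ were a point, then the maps $g\mapsto tg$ would be similarities of $\PP_p(X)$. They would preserve $\Delta(X)$ by lemma~\ref{l:interval}(1), and lemma~\ref{l:nohalo} would imply that $X$ is a point. In the remaining case, lemma~\ref{l:interval}(2) shows that $X=\RR$ and that $\Delta(X)$ is a fibre. Since $\{0\}$ is a face of $F$, the space $F$ is not a line. So $\Delta(X)=B\times\{g\}$ for some $g\in F$. The set $B\times\{0\}$ is a face of $\PP_p(\RR)$, and every such face contains $\delta_0$. Hence $g=0$, which proves \eqref{e:int}.

The same statements hold for $Y$, with the same space $B$. If neither $X$ nor $Y$ is an interval, then $\Delta(X)=\calN(B)=\Delta(Y)$ by \eqref{e:nonint}.

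Otherwise, we may assume that $X$ is an interval. By \eqref{e:int}, $B$ is isometric to a convex subset of $L^p$, so $\calN(B)=B$. If $Y$ were not an interval, then \eqref{e:nonint} would make it isometric to $B$. This is impossible: $B$ is either a line or $\PP_p(X)$, and the latter is not doubling, because it contains convex sets of every finite dimension. So $Y$ is an interval as well. If $B$ is a line, then \eqref{e:int} gives $\Delta(X)=B=\Delta(Y)$. If it is not, then $A=B=A'$, and we conclude by lemma~\ref{l:interval}(1).
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:gap}]
Suppose that the statement fails for $\theta=1/n$ for every $n\ge2$, with data $X_n$, $Y_n$, $x_n$ and $\mu_n$. Rescaling preserves the doubling constant, so we may assume that $\dist(\mu_n,\Delta(Y_n))=1$. Choose $y_n\in Y_n$ with $\W_p(\mu_n,\delta_{y_n})\le2$.

The $(n,1/n)$-approximations induce a surjective isometry
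\[
\lim\,(\PP_p(X_n),\delta_{x_n})\longrightarrow\lim\,(\PP_p(Y_n),\mu_n)=\lim\,(\PP_p(Y_n),\delta_{y_n})
\]
that sends $[\delta_{x_n}]$ to $[\mu_n]$. By proposition~\ref{p:split} and theorem~\ref{t:limit}, we have $[\mu_n]=[\delta_{z_n}]$ for some $z_n\in Y_n$. This contradicts $\W_p(\mu_n,\delta_{z_n})\ge1$.
\end{proof}

\section{Proof of theorem~\ref{t:main}: Stability of the base space}

Let $\theta$ be the constant of theorem~\ref{t:gap}, and set $\lambda_0=1+\theta^2/12$ and $L=20/\theta$. Let $\Phi$ be as in theorem~\ref{t:main}.

\begin{lemma}\label{l:near}
Let $\mu\in\PP_p(X)$ and $\mu'\in\PP_p(Y)$ satisfy $d(\Phi(\mu),\mu')\le\eps$. If one of $\mu$ and $\mu'$ is a Dirac measure, then the other lies within $6\eps/\theta$ of a Dirac measure.
\end{lemma}

\begin{proof}
Let $s$ be the distance from the other measure to the set of Dirac measures; it is attained by properness. Suppose that $s>6\eps/\theta$, and put $R=s/\theta$. Consider the relation
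\[
\{(\nu,\nu'):d(\nu,\mu)\le3R,\ d(\Phi(\nu),\nu')\le\eps\}.
\]
It contains $(\mu,\mu')$ and involves every $\nu$ with $d(\nu,\mu)\le R$. If $d(\nu',\mu')\le R$, then there is $\nu$ with $d(\Phi(\nu),\nu')\le\eps$, and $d(\nu,\mu)\le\lambda(R+3\eps)\le3R$. So $\nu'$ is involved as well. The relation distorts distances by at most $6R(\lambda_0-1)+3\eps\le\theta s$. It is therefore an $(s/\theta,\theta s)$-approximation. This contradicts theorem~\ref{t:gap}, with the roles of $X$ and $Y$ interchanged if necessary.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:main}]
By lemma~\ref{l:near}, for each $x\in X$ there is $f(x)\in Y$ with $d(\Phi(\delta_x),\delta_{f(x)})\le6\eps/\theta$. The map $f$ satisfies the quasi-isometry inequalities with multiplicative constant $\lambda$ and additive constant $\eps+12\eps/\theta\le L\eps$.

Given $y\in Y$, choose $\mu$ with $d(\Phi(\mu),\delta_y)\le\eps$. By lemma~\ref{l:near}, there is $x\in X$ with $d(\mu,\delta_x)\le6\eps/\theta$. Then
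\[
d(f(x),y)\le6\eps/\theta+(6\lambda\eps/\theta+\eps)+\eps\le L\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of corollaries~\ref{c:GH}, \ref{c:RCD} and~\ref{c:Lip}]
Suppose that $X$ and $Y$ lie at Hausdorff distance less than $r$ in a common metric space. Moving atoms shows that $\PP_p(X)$ and $\PP_p(Y)$ lie at Hausdorff distance at most $r$ in its Wasserstein space. This is the first inequality of corollary~\ref{c:GH}.

If $\dGH(\PP_p(X),\PP_p(Y))<r$, then there is a $(1,2r)$-quasi-isometry $\PP_p(X)\to\PP_p(Y)$. Theorem~\ref{t:main} gives a $(1,2Lr)$-quasi-isometry $f\colon X\to Y$. The correspondence $\{(x,y):d(f(x),y)\le2Lr\}$ has distortion at most $6Lr$, so $\dGH(X,Y)\le3Lr$.

The classes in corollary~\ref{c:RCD} consist of complete geodesic spaces, and they are uniformly doubling by the Bishop--Gromov inequality. So corollary~\ref{c:GH} applies to them. Finally, corollary~\ref{c:Lip} is the case $\eps=0$ of theorem~\ref{t:main}, together with the fact that the push-forward by a $\lambda$-bi-Lipschitz homeomorphism is $\lambda$-bi-Lipschitz.
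\end{proof}

\begin{thebibliography}{CGKS24}

\bibitem[ACL26]{ACL26} M. Alattar, M. Che and D. Lenze, \emph{Two-point measures and isometric rigidity of Wasserstein spaces}, arXiv:2612.25660 (2026).

\bibitem[BH99]{BH99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BK16]{BK16} J. Bertrand and B. R. Kloeckner, \emph{A geometric study of Wasserstein spaces: isometric rigidity in negative curvature}, Int. Math. Res. Not. (2016), no. 5, 1368--1386.

\bibitem[BL83]{BL83} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem[CGKS24]{CGKS24} M. Che, F. Galaz-Garc\'ia, M. Kerin and J. Santos-Rodr\'iguez, \emph{Isometric rigidity of metric constructions with respect to Wasserstein spaces}, arXiv:2410.14648 (2024).

\bibitem[FG10]{FG10} A. Figalli and N. Gigli, \emph{A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions}, J. Math. Pures Appl. 94 (2010), 107--130.

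\bibitem[FL08]{FL08} T. Foertsch and A. Lytchak, \emph{The de Rham decomposition theorem for metric spaces}, Geom. Funct. Anal. 18 (2008), 120--143.

\bibitem[GTV20]{GTV20} G. P. Geh\'er, T. Titkos and D. Virosztek, \emph{Isometric study of Wasserstein spaces -- the real line}, Trans. Amer. Math. Soc. 373 (2020), 5855--5883.

\bibitem[GTV22]{GTV22} G. P. Geh\'er, T. Titkos and D. Virosztek, \emph{The isometry group of Wasserstein spaces: the Hilbertian case}, J. Lond. Math. Soc. 106 (2022), 3865--3894.

\bibitem[Klo10]{Klo10} B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Euclidean spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 297--323.

\bibitem[Len26a]{Len26a} D. Lenze, \emph{Rigidity of Wasserstein spaces over Riemannian manifolds}, arXiv:2606.21986 (2026).

\bibitem[Len26b]{Len26b} D. Lenze, \emph{The metric and convex structures of Wasserstein spaces}, arXiv:2612.35447 (2026).

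\bibitem[MW21]{MW21} F. M\'emoli and Z. Wan, \emph{Characterization of Gromov-type geodesics}, arXiv:2105.05369 (2021).

\bibitem[San22]{San22} J. Santos-Rodr\'iguez, \emph{On isometries of compact $L^p$-Wasserstein spaces}, Adv. Math. 409 (2022).

\bibitem[Stu06]{Stu06} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006), 133--177.

\bibitem[Vil09]{Vil09} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
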